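# Virial Expansion of Generalized Exclusion Statistics in Three and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radius of convergence and the large-order behavior of the virial expansion of an ideal $g$-on gas with dispersion $\epsilon\propto p^n$ in $D$ dimensions, for all $D/n\ge 3/2$ and all $g\neq0,1$. We show that the radius is exactly the modulus of the density at a branch point in the complex fugacity plane, and we give it as an explicit series. We derive the asymptotic form of the virial coefficients $a_l(g)$, including amplitude and phase. We also find that the zero of the even coefficients at $g=1/2$ is one of a large family: all but $o(l)$ zeros of the polynomial $a_l(g)$ are simple and lie in $0<g<1$, with an explicit limiting distribution. When $D>2n$ and $l$ is large, all $l-1$ zeros do so. For nonrelativistic particles in three dimensions the coefficients carry a factor $(l\ln l)^{-2}$, and the radius is discontinuous at the Bose and Fermi points, where its limit is $\zeta(3/2)$.

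## I. INTRODUCTION

Generalized exclusion statistics (GES) has been studied for more than three decades, and its thermodynamics has lately been probed with one-dimensional atomic gases [1]. In Haldane's definition [2], adding $\Delta N$ particles changes the number of available one-particle states by

$$\Delta d=-g\,\Delta N. \tag{1.1}$$

Bosons have $g=0$ and fermions have $g=1$. The distribution for general $g$ was obtained in Refs. [3], and the particles are called $g$-ons [4].

For the dispersion $\epsilon\propto p^n$, the equation of state depends on the dimension through $\nu=D/n$. We set $kT$ and the thermal wavelength $\lambda$ equal to one. The density and the pressure at fugacity $z=e^\mu$ are then $\rho=f_\nu(z)$ and $P=f_{\nu+1}(z)$, where [5,6]

$$f_\sigma(z)=\sum_{l\ge1}\frac{c_l(g)}{l^\sigma}z^l,\qquad c_l(g)=\prod_{m=1}^{l-1}\Big(1-\frac{gl}{m}\Big). \tag{1.2}$$

Eliminating $z$ gives the virial expansion $P=\sum_{l\ge1}a_l(g)\rho^l$.

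Yang, Lee and Park [5] and Isakov, Arovas, Myrheim and Polychronakos [6] found all the virial coefficients (VCs) for $\nu=1$. They are given by Bernoulli numbers, only $a_2$ depends on $g$, and the radius of convergence is $2\pi$. Reference [5] also proved a mirror symmetry about $g=1/2$ in every dimension, which forces $a_{2l}(1/2)=0$. The radius of the fugacity series (1.2) and integral representations of its sum are known as well [7–9]. For $\nu>1$ and fractional $g$, however, the VCs have to our knowledge been studied only order by order.

The problem is subtle already for bosons. Fuchs [10], following a conjecture of Widom, showed that the three-dimensional virial series converges beyond the condensation density $\zeta(3/2)$. Numerical work [11,12] gives a radius about $7.1$ times larger. Olaussen and Sudbø [12] traced this to a cancellation of the singularity at $z=1$. They located the dominant singularities numerically on another Riemann sheet and deduced the large-order behavior from them. Thus the singularities of the fugacity series do not by themselves determine the virial radius.

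In this paper, we solve the problem for **all $\nu\ge3/2$ and all $g>0$, $g\ne1$**. This includes nonrelativistic particles in every $D\ge3$ and massless particles in every $D\ge2$. Negative $g$ (inclusion statistics [13]) follows by mirror symmetry. We prove that the virial radius is

$$R(g)=|\rho_c|,\qquad \rho_c=\sum_{l\ge1}\frac{c_l(g)}{l^\nu}z_c^{\,l},\qquad z_c=\frac{|1-g|^{g-1}}{g^g}\,e^{i\pi\min(g,1)}. \tag{1.3}$$

We obtain the leading large-order form of the VCs in Eqs. (3.7) and (3.8). We show that the zeros of $a_l(g)$ fill the interval $0<g<1$ with distribution function $\arg\rho_c(g)/\pi$. For $\nu>2$ and large $l$, we prove that $a_l(g)$ has exactly $l-1$ zeros, all simple and all in this interval. The main step is an inequality, Eq. (2.13), which says that the modulus of the density increases along the branch cuts.

## II. THERMODYNAMICS OF GENERALIZED EXCLUSION STATISTICS AT COMPLEX FUGACITY

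Throughout, $\nu\ge3/2$, $g>0$ and $g\neq1$. The letters $c$ and $C$ denote positive constants.

A level of zero energy has occupation $n_g=1/(w+g)$, where $w^g(1+w)^{1-g}=e^{-\mu}$ [3]. In terms of $u=\ln(1+1/w)$,

$$\mu=h(u)\equiv gu+\ln(1-e^{-u}),\qquad \frac1{n_g}=h'(u)=g+\frac1{e^u-1}. \tag{2.1}$$

The sum over levels is a fractional integral:

$$f_\sigma=I^\sigma n_g,\qquad (I^\sigma\phi)(\mu)=\frac1{\Gamma(\sigma)}\int_0^\infty dy\,y^{\sigma-1}\phi(\mu-y). \tag{2.2}$$

Here $I^0$ is the identity, $I^\sigma I^\tau=I^{\sigma+\tau}$, and $f_1=u$. The mirror symmetry [5] follows from $c_l(1-g)=(-1)^{l-1}c_l(g)$ and reads

$$f^{(1-g)}_\sigma(z)=-f^{(g)}_\sigma(-z),\qquad a_l(1-g)=(-1)^{l-1}a_l(g). \tag{2.3}$$

Let us first continue these functions analytically. In the strip $S=\{0<\operatorname{Im}u<\pi\}$ we have $\operatorname{Im}h'<0$. Integrating $h'$ along a segment shows that $h$ is one-to-one in $S$. It tends to infinity as $u\to0$ and as $\operatorname{Re}u\to\pm\infty$. The boundary pieces $u>0$, $u<0$ and $\operatorname{Im}u=\pi$ are mapped into the lines $\operatorname{Im}\mu=0$, $\pi$ and $\pi g$, respectively. On the boundary, $h'$ has a single zero $u_c$, with

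$$e^{u_c}=\frac{g-1}{g},\qquad h''(u_c)=g(1-g),\qquad h(u_c)=x_0+i\pi\kappa, \tag{2.4}$$

where $\kappa=\min(g,1)$ and $x_0=\ln|z_c|$. The piece containing $u_c$ is folded onto a half-line, and the other two cover full lines. Hence $h(S)$ is the strip $0<\operatorname{Im}\mu<\pi\max(g,1)$ with one horizontal slit. The slit starts at $x_0+i\pi\kappa$ and runs to the right if $g<1$ and to the left if $g>1$.

By reflection in the real $z$ axis, $u$ is analytic in the domain $\Omega$ obtained by cutting the $z$ plane radially from $z_c$ and $\bar z_c$ to infinity. The two cuts coincide for $g>1$. The function $u$ is continuous up to each bank. Its imaginary part has the sign of $\operatorname{Im}z$, and for real $z\in\Omega$ it has the sign of $z$. As $z\to\infty$, we have $u=g^{-1}\ln|z|+O(1)$ for $|\arg z|<\pi\kappa$ and $u=(g-1)^{-1}\ln|z|+O(1)$ in the remaining sector.

The integral $f_\nu=I^{\nu-1}u$ runs along a ray in $\Omega$ with a positive weight. Therefore $f_\nu$ is analytic in $\Omega$, is continuous up to the banks, and *vanishes in $\Omega$ only at $z=0$*. Moreover, $|f_\nu|\ge c(\ln|z|)^\nu$ for large $|z|$.

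Now consider the line $\mu=x+i\pi\kappa-i0$. Let $U(x)$ be the value of $u$ on it, and write

$$F_\sigma(x)=(I^\sigma U')(x)=A_\sigma(x)+iB_\sigma(x)$$

for the value of $f_\sigma$. The derivative $U'$ is $O(e^x)$ at $-\infty$ and $O(|x-x_0|^{-1/2})$ near $x_0$. Since $U'=1/h'$, we have $\operatorname{Im}U'\ge0$.

On the part of the line that borders the slit, $U$ moves along the boundary of $S$. Thus $\operatorname{Re}U$ increases for $x>x_0$ when $g<1$, and decreases for $x<x_0$ when $g>1$. On the rest of the line, $U=s+i\varphi$ lies inside $S$, and $\varphi$ increases strictly from $0$ to $\pi\kappa/g$. There $\arg(1-e^{-U})=\pi\kappa-g\varphi$. With $\psi=\pi-\varphi$, the sine rule for the triangle $0,1,e^{-U}$ gives

$$\begin{aligned}
&e^s=\frac{\sin(1-g)\psi}{\sin g\psi},\qquad e^x=K(\psi)\equiv\frac{\sin\psi}{[\sin g\psi]^g[\sin(1-g)\psi]^{1-g}} &&(g<1),\\
&e^s=\frac{\sin(g-1)\varphi}{\sin g\varphi} &&(g>1).
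\end{aligned} \tag{2.5}$$

For $a>b>0$, the ratio $\sin ay/\sin by$ decreases on $0<y<\pi/a$, because $y\cot y$ decreases on $(0,\pi)$. We conclude that, for all $x\ne x_0$,

$$\operatorname{Re}U'(x)\ge0\quad(g\le\tfrac12),\qquad (x-x_0)\operatorname{Re}U'(x)\ge0\quad(g>\tfrac12). \tag{2.6}$$

Note also that $\rho_c=F_\nu(x_0)$ has positive imaginary part for $g<1$ and is negative for $g>1$.

Next, we express the $g$-on gas through Fermi gases. Let $Y$ be a random variable with distribution function $\operatorname{Prob}(Y<x)=gB_1(x)/\pi\kappa$, and denote its average by $\langle\cdot\rangle$. For $g<1$, Eq. (2.5) says that $Y=\ln K(\psi)$ with $\psi$ uniform on $(0,\pi)$. For $g>1$, we have $Y\ge x_0$. In the strip $0<\operatorname{Im}\mu<\pi\kappa$,

$$u=\frac\kappa g\big\langle\ln(1+e^{(\mu-Y)/\kappa})\big\rangle. \tag{2.7}$$

Indeed, the imaginary parts of the two sides are bounded harmonic functions, continuous on the closed strip. Both vanish on the lower edge and equal $B_1(x)$ on the upper edge, so they agree. The two sides then differ by a constant, which is zero because both vanish as $\mu\to-\infty$. Differentiating and applying $I^\sigma$, we obtain

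$$n_g=\frac1g\Big\langle\frac1{e^{(Y-\mu)/\kappa}+1}\Big\rangle,\qquad
f_\sigma=-\frac{\kappa^\sigma}{g}\big\langle\operatorname{Li}_\sigma(-e^{(\mu-Y)/\kappa})\big\rangle. \tag{2.8}$$

For $\sigma\ge1/2$ and $x\ne x_0$, the second formula extends to the upper edge by dominated convergence. The polylogarithm has at worst an inverse square root singularity and grows polynomially in $\mu-Y$, while the density of $Y$ is bounded near $x$ and decays exponentially at $-\infty$.

For $g>1$, Eq. (2.8) is a form of the known moment representation of binomial sequences [14,15]. The function $K$ is familiar from the theory of stable laws [15,16]. We use Eq. (2.8) to transfer a linear inequality from fermions to $g$-ons.

Put $\alpha_\sigma(t)=\operatorname{Re}\operatorname{Li}_\sigma(e^t)$ for real $t\ne0$, so that $\alpha_\sigma'=\alpha_{\sigma-1}$. The inequality we need is

$$\alpha_{3/2}(t)-\alpha_{1/2}(t)\le\begin{cases}0,&t<0,\\ c_*,&t>0,\end{cases}\qquad c_*=\zeta(\tfrac32)-\zeta(\tfrac12)<4.08. \tag{2.9}$$

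For $t<0$ it holds term by term in the power series. For $t>0$ we use the classical expansions [17]

$$\operatorname{Li}_\sigma(e^t)=\Gamma(1-\sigma)(-t)^{\sigma-1}+\sum_{k\ge0}\zeta(\sigma-k)\frac{t^k}{k!},\qquad
\operatorname{Li}_{-1/2}(e^t)=\frac{\sqrt\pi}2\sum_{k\in\mathbb Z}(2\pi ik-t)^{-3/2},$$

the first for noninteger $\sigma$ and $|t|<2\pi$. For half-integer $\sigma$ the term $(-t)^{\sigma-1}$ is imaginary, so $\alpha_\sigma(0^+)=\zeta(\sigma)$. In the second sum the term $k=0$ is imaginary. Every other term has negative real part, since $\pi/2<|\arg(2\pi ik-t)|<\pi$. Hence

$$0<-\alpha_{-1/2}(t)\le\sqrt\pi\,\zeta(\tfrac32)(2\pi)^{-3/2}<0.3 .$$

It follows that $\alpha_{1/2}(t)\le\zeta(1/2)<-1.4$, and so $(\alpha_{3/2}-\alpha_{1/2})'<0$ for $t>0$. This proves Eq. (2.9).

Averaging Eq. (2.9) according to Eq. (2.8) gives $\kappa A_{1/2}-A_{3/2}\le(c_*\sqrt\kappa/\pi)B_1$. The operator $I^{\nu-3/2}$ preserves inequalities, so

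$$\kappa A_{\nu-1}-A_\nu\le\frac{c_*\sqrt\kappa}{\pi}B_{\nu-1/2}. \tag{2.10}$$

The Cauchy–Schwarz inequality for the positive measure $\operatorname{Im}U'(y)\,dy$ gives

$$B_{\nu-1/2}^2\le\frac{\Gamma(\nu-1)\Gamma(\nu)}{\Gamma(\nu-\frac12)^2}B_{\nu-1}B_\nu\le\frac\pi2B_{\nu-1}B_\nu. \tag{2.11}$$

The ratio of gamma functions equals $\pi/2$ at $\nu=3/2$, and it decreases with $\nu$ because $(\ln\Gamma)''$ does.

We can now bound $A_{\nu-1}A_\nu$ from below for $x>x_0$. If $g\le1/2$, both factors are nonnegative by Eq. (2.6). If $g>1/2$, the same equation gives

$$(\nu-1)A_\nu-(x-x_0)A_{\nu-1}=\int_{-\infty}^xdy\,\frac{(x-y)^{\nu-2}}{\Gamma(\nu-1)}(x_0-y)\operatorname{Re}U'(y)\le0. \tag{2.12}$$

So $A_{\nu-1}<0$ implies $A_\nu<0$, and the product can be negative only if $A_\nu<0<A_{\nu-1}$. In that case, Eqs. (2.10) and (2.11) yield

$$-A_{\nu-1}A_\nu\le\frac{(\kappa A_{\nu-1}-A_\nu)^2}{4\kappa}\le\frac{c_*^2}{8\pi}B_{\nu-1}B_\nu\le\frac23B_{\nu-1}B_\nu .$$

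Since $F_\nu'=F_{\nu-1}$, we have proved in all cases that

$$\frac12\frac{d}{dx}|F_\nu|^2=\operatorname{Re}\big(F_{\nu-1}\overline{F_\nu}\big)\ge\frac13B_{\nu-1}B_\nu>0\qquad(x>x_0). \tag{2.13}$$

## III. GENERAL PROPERTIES OF THE VIRIAL EXPANSION

### A. General cases

For $t\ge0$, let $\rho_\pm(t)$ be the density on the two banks $z=\exp(x_0+t+i\pi\kappa\pm i0)$. Then $\rho_-(t)=F_\nu(x_0+t)$. For $g>1$, we have $\rho_+=\overline{\rho_-}$. For $g<1$, Eq. (2.3) gives $\rho_+^{(g)}=-\overline{\rho_-^{(1-g)}}$. Equation (2.13) therefore shows that *both $|\rho_+|$ and $|\rho_-|$ increase strictly* from the value $R\equiv|\rho_c|$ at $t=0$.

Since $dP=\rho\,dz/z$, Cauchy's formula for the coefficients of $dP/d\rho$ becomes

$$l\,a_l=\frac1{2\pi i}\oint\frac{dz}{z\,f_\nu(z)^{l-1}}, \tag{3.1}$$

where the contour is a small circle about the origin. The integrand has no other pole in $\Omega$. For $l\ge2$, a large circle contributes $O((\ln|z|)^{-\nu})$. We may thus deform the contour onto the cuts, and we obtain the exact representation

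$$l\,a_l=\begin{cases}\operatorname{Im}W_l/\pi,&g<1,\\ \operatorname{Im}W_l/2\pi,&g>1,\end{cases}\qquad
W_l=\int_0^\infty dt\,\big(\rho_+^{1-l}-\rho_-^{1-l}\big). \tag{3.2}$$

To evaluate $W_l$ at large $l$, we need the behavior near $t=0$. Define

$$\chi=[g(1-g)]^{-1/2}\quad(g<1),\qquad \chi=i[g(g-1)]^{-1/2}\quad(g>1).$$

By Eq. (2.4), the values of $u$ on the banks are $u_\pm=u_c\mp\chi\sqrt{2t}+O(t)$. Before the branch point, $U'(x_0-y)=i\chi/\sqrt{2y}+O(1)$ as $y\to0^+$. Applying $I^{\nu-1}$, we find as $t\to0^+$

$$J(t)\equiv\rho_--\rho_+=\frac{\sqrt{2\pi}\,\chi}{\Gamma(\nu+\frac12)}\,t^{\nu-1/2}[1+o(1)],\qquad
\frac{\rho_\pm'(t)}{\rho_c}=q(t)[1+o(1)], \tag{3.3}$$

where

$$q(t)=\frac{f_{\nu-1}(z_c)}{\rho_c}\quad(\nu>\tfrac32),\qquad
q(t)=\frac{i\chi}{\sqrt{2\pi}\,\rho_c}\ln\frac1t\quad(\nu=\tfrac32). \tag{3.4}$$

The logarithm comes from $\int_0^1dy\,[y(y+t)]^{-1/2}$. The part of the fractional integral along the cut stays bounded.

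The phase $\delta=\arg q(t)$ does not depend on $t$ for $t<1$, and $|\delta|<\pi/2$. Indeed, $q$ is positive for $g>1$. For $g<1$ and $\nu=3/2$, the bound follows from $\operatorname{Im}\rho_c>0$. For $g<1$ and $\nu>3/2$, it follows by letting $x\to x_0$ in Eq. (2.13), since $B_{\nu-1}(x_0)B_\nu(x_0)>0$.

Consequently, for small $t$, every point $\rho=\rho_++vJ$ with $0\le v\le1$ satisfies

$$\rho/\rho_c=1+t\,q(t)[1+o(1)],\qquad |\rho|\ge R\,e^{ct|q(t)|}. \tag{3.5}$$

We split $W_l$ at $t=l^{-1/2}$. Beyond this point, monotonicity and Eq. (3.5) give $|\rho_\pm|\ge R\exp(c\,l^{-1/2})$. That part of the integral is therefore at most

$$C R^{4-l}e^{-c\sqrt l}\int_0^\infty dt\,\big(|\rho_+|^{-3}+|\rho_-|^{-3}\big)=O\big(R^{-l}e^{-c\sqrt l}\big).$$

For $t\le l^{-1/2}$, we write

$$\rho_+^{1-l}-\rho_-^{1-l}=(l-1)J\int_0^1dv\,(\rho_++vJ)^{-l}$$

and substitute $t=\tau/(l|q_l|)$, where $q_l=q(1/l)$. By Eq. (3.5), $(\rho/\rho_c)^{-l}$ tends to $\exp(-\tau e^{i\delta})$. It is bounded by $e^{-c\tau/2}$, because $|q(t)|\ge|q_l|/2$ in this range. Dominated convergence and Eq. (3.3) now give

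$$W_l=\sqrt{2\pi}\,\chi\,l\,(lq_l)^{-\nu-1/2}\rho_c^{-l}\,[1+o(1)]. \tag{3.6}$$

For $g<1$, write $\rho_c=Re^{i\theta}$ with $0<\theta<\pi$. The large-order VCs are

$$a_l(g)=-\sqrt{\frac{2}{\pi g(1-g)}}\;\frac{\sin[l\theta+(\nu+\frac12)\delta]+o(1)}{(l|q_l|)^{\nu+1/2}\,R^{\,l}}\qquad(0<g<1), \tag{3.7}$$

$$a_l(g)=\frac{(-1)^l}{\sqrt{2\pi g(g-1)}}\;\frac{1+o(1)}{(lq_l)^{\nu+1/2}\,R^{\,l}}\qquad(g>1). \tag{3.8}$$

Equation (3.7) holds uniformly on compact subsets of $0<g<1$. On such a set the local expansions are uniform, because $h$ is analytic in $(u,g)$ and $h''(u_c)\ne0$. The tail estimate is uniform because $\operatorname{Im}u_\pm=\pi$ implies

$$|\rho_\pm(t)|\ge\max\{R,\ \pi t^{\nu-1}/\Gamma(\nu)\}\qquad(g<1). \tag{3.9}$$

The sine in Eq. (3.7) does not tend to zero, since $0<\theta<\pi$. Hence $\limsup|a_l|^{1/l}=1/R$ in both cases. Stirling's formula gives $c_lz_c^{\,l}=O(l^{-1/2})$, so by Abel's theorem the series (1.2) represents $f_\sigma(z_c)$ for $\sigma>1/2$. This proves Eq. (1.3).

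Since $\sum|a_l|R^l$ is finite, *the virial series converges if and only if $|\rho|\le R(g)$*. On $0\le\rho\le R$ its sum is the true pressure, which is real analytic in $\rho\ge0$ because $d\rho/dz>0$. For semions, $z_c=2i$ and

$$R(\tfrac12)=2\sum_{k\ge0}\binom{2k}{k}\frac{4^{-k}}{(2k+1)^\nu},$$

which equals $\pi\ln2$ at $\nu=2$.

Finally, let us approach the Bose and Fermi points. For $g<1$, the reflection formula gives $c_lz_c^{\,l}=\pi^{-1}M(l)\sin(\pi gl)\,e^{i\pi gl}$, with

$$M(\xi)=e^{x_0\xi}\frac{\Gamma(g\xi)\Gamma((1-g)\xi)}{\Gamma(\xi)}
=\sqrt{\frac{2\pi}{g(1-g)\xi}}\;e^{\omega(g\xi)+\omega((1-g)\xi)-\omega(\xi)}. \tag{3.10}$$

Here $\omega$ is the remainder in Stirling's formula for $\ln\Gamma$. On the positive axis it is positive and decreasing, and $e^{\omega(a)}\le C(1+a^{-1/2})$. Thus, uniformly in $0<g\le1/2$ and $l\ge1$,

$$c\,l^{-1/2}\le M(l)\le C\Big(1+\frac1{gl}\Big),\qquad |c_lz_c^{\,l}|\le C. \tag{3.11}$$

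Each term $c_lz_c^{\,l}$ tends to $1$ as $g\to0^+$, so $\rho_c\to\zeta(\nu)$. The mirror symmetry gives $\rho_c(1-g)=-\overline{\rho_c(g)}$, which covers $g\to1^-$. For $g>1$, Eq. (2.8) gives $|c_lz_c^{\,l}|=\langle e^{l(x_0-Y)}\rangle/g\le1$, so the limit $g\to1^+$ can also be taken term by term. Therefore

$$\lim_{g\to0^+}\rho_c=\zeta(\nu),\qquad\lim_{g\to1}\rho_c=-\zeta(\nu). \tag{3.12}$$

### B. $0<g<1$

We now regard $a_l$ as a polynomial in $g$. By Eq. (3.1), $l\,a_l$ is the coefficient of $z^{l-1}$ in $(z/f_\nu)^{l-1}$. The coefficient of $z^k$ in $f_\nu/z$ has degree $k$, so $a_l$ has degree at most $l-1$.

Fix $0<g_1<g_2<1$. The phase $l\theta+(\nu+\frac12)\delta$ in Eq. (3.7) is continuous in $g$, and $\delta$ is bounded. For large $l$, the VC has opposite signs at points where this phase equals consecutive odd multiples of $\pi/2$. Hence the number $N_l(g_1,g_2)$ of distinct zeros in $(g_1,g_2)$ satisfies

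$$N_l(g_1,g_2)\ge\frac l\pi\,|\theta(g_2)-\theta(g_1)|-O(1). \tag{3.13}$$

Sum this over any finite family of disjoint intervals, compare with the degree, and let $l\to\infty$. We find that the total variation of $\theta$ on $(0,1)$ is at most $\pi$. But $\theta(0^+)=0$ and $\theta(1^-)=\pi$ by Eq. (3.12), so $\theta$ is nondecreasing.

The lower bounds for $(0,g_1)$, $(g_1,g_2)$ and $(g_2,1)$ then add up to $l-o(l)$. Each of them must be asymptotically sharp:

$$\lim_{l\to\infty}\frac{N_l(g_1,g_2)}{l}=\frac{\theta(g_2)-\theta(g_1)}{\pi}. \tag{3.14}$$

In particular, *all but $o(l)$ of the complex zeros of $a_l(g)$ are simple and lie in $0<g<1$*. As $\nu\to\infty$, Eq. (1.3) gives $\theta\to\pi g$, which is the limiting distribution of the zeros $g=m/l$ of the cluster coefficients.

### C. $D>2n$

For $\nu>2$ we will show that there are no exceptional zeros at large $l$. This requires an asymptotic formula valid down to $g$ of order $1/l$. We take $0<g\le1/2$, and all constants are independent of $g$.

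By Eq. (3.11), the series for $\rho_c$ and $f_{\nu-1}(z_c)$ converge uniformly in $g$. Thus $\rho_c$ and $q$ extend continuously to $g=0$, where $q=\zeta(\nu-1)/\zeta(\nu)$. It follows that $R$ and $\operatorname{Re}q$ are bounded below by positive constants, and that $\delta\to0$ as $g\to0$. Also, $\operatorname{Re}\rho_c\ge0$ by Eq. (2.6), and $\operatorname{Im}\rho_c\le C\sum_l|\sin\pi gl|\,l^{-\nu}\le Cg$. Hence

$$\theta(g)\le C_1g. \tag{3.15}$$

On the outer bank, Eq. (2.8) for the statistics $1-g$ gives

$$\rho_+'(t)=(1-g)^{\nu-2}\int_0^\pi\frac{d\psi}\pi\,\operatorname{Li}_{\nu-1}\!\big(e^{(t+x_0-\ln K(\psi))/(1-g)}+i0\big).$$

Here $0\le x_0-\ln K\le\ln(2/\sin\psi)$, and $\operatorname{Li}_{\nu-1}$ is continuous along the whole bank because $\nu>2$. By dominated convergence, $\rho_+'$ is jointly continuous for $0\le t\le1$ and $0\le g\le1/2$. Therefore

$$\rho_+/\rho_c=1+qt+o(t) \tag{3.16}$$

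uniformly in $g$.

The jump is $J=I^{\nu-1}L$, where $L(t)=u_--u_+$ is the length of the real interval $\{s:\ gs+\ln(1+e^{-s})\le x_0+t\}$. This is a sublevel set of a convex function, so $L$ is increasing and concave for $t\ge0$, with $L(0)=0$. It follows that $J$ is nonnegative and increasing, and that

$$J(\tau t)\le(1+\tau)^\nu J(t)\qquad(\tau\ge0). \tag{3.17}$$

Its Laplace transform is a beta integral:

$$\hat J(\xi)=\int_0^\infty dt\,e^{-\xi t}J(t)=\frac{e^{x_0\xi}}{\xi^{\nu}}\int_{-\infty}^\infty\frac{e^{-g\xi s}\,ds}{(1+e^{-s})^\xi}=\frac{M(\xi)}{\xi^{\nu}}.$$

The function $a\,\omega'(a)$ is bounded for $\operatorname{Re}a>0$. By Eq. (3.10), $d\ln\hat J/d\ln\xi$ is then bounded uniformly in $g$ and $\operatorname{Re}\xi>0$. Together with Eq. (3.11) and the monotonicity of $J$, this gives

$$|\arg\hat J(lq)|\le C|\delta|,\qquad|\hat J(lq)|\ge c\hat J(l)\ge c'\,l^{-\nu-1/2},\qquad J(1/l)\le e\,l\hat J(l). \tag{3.18}$$

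The argument of $\hat J$ is continued from the positive axis.

Set $\eta=\pi/4C_1$ and let $\eta/l\le g\le1/2$. Equations (3.11) and (3.18) give $lJ(1/l)\le Cl^{2-\nu}\to0$. Now put $t=\tau/l$ and $\rho=\rho_++vJ$. By Eqs. (3.16) and (3.17),

$$(\rho/\rho_c)^{-l}-e^{-q\tau}\to0$$

uniformly in $g$, in $v$ and for bounded $\tau$. Since $J\ge0$ and $\operatorname{Re}\rho_c\ge0$, we also have

$$|\rho/\rho_c|\ge\operatorname{Re}(\rho_+/\rho_c)\ge e^{ct}$$

for small $t$, uniformly in $g$.

We split $W_l$ at $t=l^{-1/2}$ as before. The tail is uniformly $O(R^{-l}e^{-c\sqrt l})$ by monotonicity and Eq. (3.9). In the remaining range, Eq. (3.17) supplies the dominating function $(1+\tau)^\nu e^{-c\tau}$. Thus

$$\frac{\rho_c^{\,l}\,W_l}{l-1}=\hat J(lq)+o\big(J(1/l)/l\big)+O\big(e^{-c\sqrt l}\big)=\hat J(lq)\,[1+o(1)],$$

where the last step uses Eq. (3.18). Uniformly for $\eta/l\le g\le1/2$, we obtain

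$$a_l(g)=-\frac{|\hat J(lq)|}{\pi R^{\,l}}\big[\sin\Theta_l(g)+o(1)\big],\qquad\Theta_l=l\theta-\arg\hat J(lq). \tag{3.19}$$

By Eqs. (3.15) and (3.18), $\Theta_l(\eta/l)<\pi/2$ for large $l$. At $g=1/2$, both $\rho_c$ and $f_{\nu-1}(z_c)$ are positive multiples of $i$, so $\Theta_l(1/2)=l\pi/2$. The continuous phase $\Theta_l$ therefore takes in succession the values $(k+\frac12)\pi$ for $k=0,\dots,\lfloor(l-1)/2\rfloor$.

This gives $\lfloor(l-1)/2\rfloor$ zeros in $(0,1/2)$. The mirror symmetry gives as many in $(1/2,1)$, and for even $l$ it adds the zero at $g=1/2$. The total is $l-1$, which is the largest number the degree allows. Hence, *for each $\nu>2$ and all sufficiently large $l$,*

$$a_l(g)=\gamma_l\prod_{k=1}^{l-1}(g-g_{l,k}),\qquad\gamma_l\ne0,\qquad0<g_{l,1}<\dots<g_{l,l-1}<1. \tag{3.20}$$

### D. $D=3n/2$

This case contains the nonrelativistic gas in three dimensions. Here $|q_l|=\ln l\,/\big(R\sqrt{2\pi g|1-g|}\big)$, and $\delta=\pi/2-\theta$ for $g<1$. Equations (3.7) and (3.8) become

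$$a_l(g)=\sqrt{8\pi g(1-g)}\;\frac{\sin[(l-2)\theta]+o(1)}{(l\ln l)^2R^{\,l-2}}\qquad(0<g<1), \tag{3.21}$$

$$a_l(g)=(-1)^l\sqrt{2\pi g(g-1)}\;\frac{1+o(1)}{(l\ln l)^2R^{\,l-2}}\qquad(g>1). \tag{3.22}$$

For semions, $\theta=\pi/2$. The leading term then vanishes for even $l$, as the mirror symmetry requires, and the odd VCs eventually alternate in sign.

By Eq. (3.12), $R(g)$ tends to $\zeta(3/2)$ as $g\to0$ or $g\to1$. At $g=0$ the virial radius is strictly larger than $\zeta(3/2)$ by the theorem of Fuchs [10], and Eq. (2.3) gives the same radius at $g=1$. *The virial radius of the three-dimensional gas is thus discontinuous in the statistics at both the Bose and the Fermi point.* This is the counterpart in $g$ of the discontinuity in the dimension found in Ref. [12].

## IV. CONCLUSION

We have determined the exact disk of convergence and the leading large-order coefficients of the virial expansion of an ideal $g$-on gas, for $D/n\ge3/2$ and $g\ne0,1$. In ordinary units the series converges precisely for $\lambda^D|\rho|\le R(g)$, with $R$ given by Eq. (1.3). For $g>0$, its breakdown is caused by a branch point at complex or negative density and signals no phase transition.

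The dependence on the statistics differs sharply from that at $D=n$, where only $a_2$ contains $g$ [5,6]. For $D/n\ge3/2$, the $l$th VC changes sign $l-o(l)$ times between bosons and fermions. For $D>2n$ and large $l$, it splits into $l-1$ real linear factors, as the cluster coefficient does. The division at $g=1/2$ into attractive and repulsive statistics is therefore special to the second order.

Two questions remain open. We have not proved the full factorization (3.20) for $3/2\le\nu\le2$, or for every $l$. We have also not treated $\nu<3/2$, where a different method is needed. For $1<\nu<3/2$, the expansion quoted after Eq. (2.9) shows that $|\operatorname{Li}_\nu(e^t)|$ initially decreases along its cut, so the monotonicity used here fails already for fermions.
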